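\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\title{Highly rotating stratified fluids without vertical viscosity: arbitrary tori and critical data.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nh}{\nabla_h}
\newcommand{\QG}{\mathrm{QG}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\PA}{\mathbb{P}\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\fine}{\hfill$\blacklozenge$}
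\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove that the periodic primitive equations with only horizontal viscosity and diffusivity are globally well posed for small Rossby number. This holds on every torus, for every ratio $F$ of the Froude number to the Rossby number, and for every datum in the critical space $B^{0,1/2}$, with no assumption on its horizontal average or its potential vorticity. In $H^{0,s}$, $s>1/2$, the threshold depends on the datum only through its norm, and it is locally uniform in the torus and in $F$. The filtered solutions converge to the solution of the limit system on bounded time intervals. The convergence is uniform in time for all convergent families of data if and only if one explicit resonance is absent, which is always the case when $F\leqslant 2$.
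\end{abstract}

\section{Introduction}

At the scale of an ocean basin or of a weather system, a fluid is driven by two restoring mechanisms: the rotation of the Earth and the stable layering of the density. At the same scale, turbulent diffusion is far weaker in the vertical direction than in the horizontal ones. Neglecting it in the vertical direction leads to the following primitive equations, also known as the rotating Boussinesq system:
\begin{equation}\tag{PE$_\eps$}\label{PE}
\left\lbrace
\begin{array}{l}
\partial_t V+v\cdot\nabla V-\mathbf{D}V+\frac1\eps\mathcal{A}V=\frac1\eps(-\nabla\Phi,0),\\
\dive v=0,\\
V|_{t=0}=V_0 .
\end{array}\right.
\end{equation}
The unknown $V=(v,T)$ consists of the velocity $v=(v^h,v^3)$ and the density fluctuation $T$. It is defined on the torus $\T^3=\prod_{i=1}^3\R/2\pi a_i\mathbb{Z}$, and
\[
\mathbf{D}V=(\nu_h\Delta_h v,\ \nu_h'\Delta_h T),\qquad
\mathcal{A}V=\big(-v^2,\ v^1,\ F^{-1}T,\ -F^{-1}v^3\big),
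\]
with $\Delta_h=\partial_1^2+\partial_2^2$ and $\nu=\min(\nu_h,\nu_h')>0$. The Rossby number is $\eps$ and the Froude number is $\eps F$, where $F>0$.

When $\eps$ is small, $V$ is the sum of fast waves and of a slow quasi-geostrophic flow. The latter is determined by the potential vorticity
\[
\Omega=\partial_1v^2-\partial_2v^1-F\partial_3T .
\]
On a torus the waves do not disperse, and their resonant interactions survive as $\eps\to0$. Moreover, nothing damps the horizontal average of $V$, so waves can draw energy from it at arbitrarily late times.

Let us review what is known. P. Embid and A. Majda \cite{EM} derived the limit of the slow part in the periodic setting, and I. Gallagher \cite{G} treated viscous periodic flows by the method of S. Schochet \cite{Sch}. With full viscosity, A. Babin, A. Mahalov and B. Nicolaenko \cite{BMN2} obtained global solutions for all aspect ratios and data in $H^\alpha$, $\alpha\geqslant3/4$. Near resonances are studied in \cite{CS}, and a stratified fluid with nonzero horizontal average, without rotation, in \cite{NS}.

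For the Navier--Stokes equations without vertical viscosity, the theory in $H^{0,s}$, $s>1/2$, is due to J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier \cite{CDGG} and to D. Iftimie \cite{I}. M. Paicu reached the critical space $B^{0,1/2}$ in \cite{P1}, and treated periodic rotating fluids in \cite{P2}. The hydrostatic primitive equations of \cite{CLT} form a different system.

The closest work, and to our knowledge the best result so far on \eqref{PE}, is that of S. Scrobogna \cite{S}. It gives global solutions for small $\eps$, and their convergence for all times in $H^{0,\sigma}$, $\sigma<s$, under the following hypotheses: $V_0\in H^{0,s}$ with $s>1$; $\Omega_0\in H^{0,s}$; $V_0$ has zero horizontal average; $F\neq1$; and the torus satisfies an arithmetic condition $(\mathcal P)$. We show that global existence requires only $V_0\in B^{0,1/2}$, and we determine when the convergence is uniform in time.

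\subsection{Notation and function spaces.}

As in \cite{S}, all fields $V=(v,T)$ are real, have zero average on $\T^3$ and satisfy $\dive v=0$. We write $V=\sum_k\hat V_ke^{ik\cdot x}$ with $k=(k_h,k_3)\in\prod a_i^{-1}\mathbb{Z}$. The normalized $L^2$ product and norm are $(\cdot|\cdot)$ and $\|\cdot\|$, and the dot product on $\mathbb{C}^d$ is bilinear. We set $\jap r=\max(1,|r|)$ and call $P_M$ the projection on $|k|\leqslant M$. The horizontal average of $V$ is $\underline V$, and $\tilde V=V-\underline V$. Thus $\underline v^3=0$ and $\|\tilde V\|\lesssim\|\nh V\|$.

If $\triangle_q$ is the projection on $2^q\leqslant\jap{k_3}<2^{q+1}$, the critical norm is $\|V\|_{B^{0,1/2}}=\sum_{q\geqslant0}2^{q/2}\|\triangle_qV\|$. It is convenient to describe this space by Hilbert norms.

\begin{definition}
A \emph{weight} is a locally Lipschitz function $\chi:[0,\infty)\to[1,\infty)$ such that $0\leqslant r\chi'\leqslant\gamma\chi$ for some $\gamma$. The spaces $H^{0,\chi}$ and $H^\chi$ have the norms
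\[
\|V\|_{0,\chi}=\|\chi(|D_3|)V\|,\qquad \|V\|_\chi=\|\chi(|D|)V\| .
\]
A weight $\varphi$ is \emph{admissible} if $\varphi=1$ on $[0,1]$, if $\beta\leqslant r\varphi'/\varphi\leqslant1-\beta$ on $(1,\infty)$ for some $\beta>0$, and if $\int_0^\infty\varphi^{-2}<\infty$.
\end{definition}

The space $H^{0,s}$ corresponds to $\chi=\jap r^s$, which is admissible for $1/2<s<1$. By Lemma \ref{lem:weights} below, $B^{0,1/2}$ is the union of the spaces $H^{0,\varphi}$ with $\varphi$ admissible. For a space $\cX$ and an interval $I$ we put
\[
\|V\|_{E_I(\cX)}^2=\sup_I\|V\|_\cX^2+\int_I\|\nh V\|_\cX^2\dd t .
\]
Constants may depend on the weights and on $\mathfrak p=(a_1,a_2,a_3,F,\nu_h,\nu_h')$. They never depend on $\eps$ or on $I$.

\subsection{Results.}

We begin with a local result, in which the lifespan depends only on a norm that contains no horizontal derivative.

\begin{theorem}\label{thm:local}
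Let $\varphi$ be admissible and $R\geqslant1$. There are $t_R,C>0$ such that, for all $\eps>0$ and $\|V_0\|_{0,\varphi}\leqslant R$, system \eqref{PE} has a solution $V\in\mathcal C([0,t_R];H^{0,\varphi})$ with $\|V\|_{E_{[0,t_R]}(H^{0,\varphi})}\leqslant C$. It is unique in $E_{[0,t_R]}(B^{0,1/2})$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:global}
Let $\T^3$ be any torus and let $F>0$. Let $\varphi$ be admissible and $R\geqslant1$. There are $\eps_0,C>0$ such that, if $\eps\leqslant\eps_0$ and $\|V_0\|_{0,\varphi}\leqslant R$, the solution $V^\eps$ of \eqref{PE} is global, belongs to $\mathcal C(\R_+;H^{0,\varphi})$, and satisfies
\[
\|V^\eps\|_{E_{\R_+}(H^{0,\varphi})}\leqslant C .
\]
The constants $\eps_0$ and $C$ can be chosen uniformly for $\mathfrak p$ in a compact subset of $(0,\infty)^6$. In particular:
\begin{enumerate}
\item every $V_0\in B^{0,1/2}$ generates a unique global solution when $\eps$ is small enough;
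\item if $s>1/2$, the threshold depends on $V_0$ only through $\|V_0\|_{H^{0,s}}$, and $V^\eps$ is bounded in $E_{\R_+}(H^{0,s})$ in terms of this norm.
\end{enumerate}
\end{theorem}

To describe the limit, let $\mathbb P$ be the Leray projector acting on the first three components, and let $\cL(\tau)=e^{-\tau\PA}$. We define $\cQ(U,W)$ and $\mathbb DU$ as the means over $\tau\in\R$ of
\[
\cL(-\tau)\mathbb P\big[(\cL(\tau)U)\cdot\nabla\cL(\tau)W\big]\qquad\text{and}\qquad\cL(-\tau)\mathbb P\mathbf D\cL(\tau)U,
\]
where only the velocity components advect. The limit system is
\begin{equation}\tag{S}\label{S}
\partial_tU+\cQ(U,U)-\mathbb DU=0,\qquad U|_{t=0}=V_0 .
\end{equation}
The waves have frequencies $\pm\omega(k)$, where
\[
\omega(k)=\frac{|k|_F}{F|k|},\qquad |k|_F^2=|k_h|^2+F^2k_3^2 .
\]

\begin{definition}
The pair $(\T^3,F)$ satisfies condition $(\mathcal R)$ if there are a horizontal frequency $k_h\neq0$ and $p,q\in a_3^{-1}\mathbb Z$ such that
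\[
|p|\neq|q|,\qquad\omega(k_h,p)+\omega(k_h,q)=1 .
\]
\end{definition}

\begin{rem}
Condition $(\mathcal R)$ never holds for $F\leqslant2$, since then $\omega\geqslant1/2$, with equality only if $F=2$ and $k_3=0$. For $F>2$ and fixed $a_1,a_2$, it holds for a countable dense set of heights $a_3$. Indeed, take $p=j/a_3$ and $q=j'/a_3$ with $|j|\neq|j'|$. The sum is strictly monotone in $a_3$, and its range is $(2/F,2)$ if $jj'\neq0$. Multiplying $(j,j')$ and $k_h$ by positive integers multiplies the solution $a_3$ by an arbitrary positive rational. \fine
\end{rem}

\begin{theorem}\label{thm:conv}
Let $\cX=H^{0,s}$ with $s>1/2$, or $\cX=H^{0,\varphi}$ with $\varphi$ admissible. On any torus and for any $F>0$, each $V_0\in\cX$ generates a unique solution $U\in\mathcal C(\R_+;\cX)\cap E_{\R_+}(\cX)$ of \eqref{S}. Let $V^\eps$ solve \eqref{PE} with data $V_0^\eps\to V_0$ in $\cX$.
\begin{enumerate}
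\item For every bounded interval $I\subset\R_+$ we have $V^\eps-\cL(t/\eps)U\to0$ in $E_I(\cX)$.
\item If $(\mathcal R)$ fails, the convergence holds in $E_{\R_+}(\cX)$.
\item If $(\mathcal R)$ holds, there are a sequence $\eps_j\to0$ and data $V_0^{\eps_j}\to V_0$ in $\mathcal C^\infty$ such that
\[
\inf_j\ \sup_{t\geqslant0}\|V^{\eps_j}(t)-\cL(t/\eps_j)U(t)\|>0 .
\]
\end{enumerate}
\end{theorem}

\begin{rem}
In \cite{S}, condition $(\mathcal P)$ serves to exclude three-wave resonances involving a horizontally constant wave. When these are absent, $(\mathcal R)$ fails and point 2 applies. As stated in the arXiv version of \cite{S}, however, $(\mathcal P)$ does not exclude resonances with $k_2=0$. For example, it allows $F=3$, $a_3^2/a_1^2=5/3$ and $a_3^2/a_2^2$ transcendental, while $(\mathcal R)$ holds there with $k_h=(1/a_1,0)$, $p=1/a_3$, $q=0$. \fine
\end{rem}

\begin{rem}
We give no explicit value of $\eps_0$, and we do not treat $F\to0$ or $F\to\infty$. In $B^{0,1/2}$ the threshold depends on the weight attached to $V_0$, and not only on the critical norm. The data in point 3 depend on $\eps$; we do not know whether they can be taken fixed. \fine
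\end{rem}

The proof of Theorem \ref{thm:global} does not compare $V^\eps$ with $U$, since by point 3 the two can separate. We apply Schochet's averaging directly to weighted energies of $V^\eps$. The horizontal average enters these energies through terms that are either small or controlled by the $L^2$ dissipation. The quasi-geostrophic part is handled at critical regularity by a modified enstrophy, in the manner of the $I$-method \cite{CKSTT}. The counting of resonances comes from \cite{BMN1,P2}. Theorem \ref{thm:local} uses the two-dimensional Navier--Stokes equations with $x_3$ as a parameter, as is done for slowly varying data in \cite{CG,LPZ,GY}. The mechanism behind point 3 is the classical instability of sum resonances \cite{H}; see \cite{HT} for inertial shear flows.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:prelim} collects the tools and the estimates that hold for all $\eps$.
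\item Section \ref{sec:filter} studies the resonances and proves the averaging inequality.
\item Sections \ref{sec:local}, \ref{sec:global} and \ref{sec:conv} prove Theorems \ref{thm:local}, \ref{thm:global} and \ref{thm:conv} respectively.
\item Section \ref{sec:energy} contains the proofs of the trilinear estimates and of uniqueness.
\end{itemize}

\section{Preliminaries.}\label{sec:prelim}

\subsection{Weights.}

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item $B^{0,1/2}$ is the union of the spaces $H^{0,\varphi}$ with $\varphi$ admissible.
\item Let $(\mu_i)$ be a bounded tight family of positive measures on $[0,\infty)$, and let $\gamma>0$. There is a weight $\theta\to\infty$, equal to $1$ on $[0,1]$, such that $r\theta'\leqslant\gamma\theta$ and $\sup_i\int\theta^2\dd\mu_i<\infty$.
\item If $\varphi$ is admissible, there is a weight $\theta\to\infty$ such that $\psi=\varphi/\theta$ is admissible.
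\end{enumerate}
\end{lemma}

\begin{proof}
1. The inclusion $H^{0,\varphi}\subset B^{0,1/2}$ follows from the Cauchy--Schwarz inequality. Conversely, for $V\neq0$ let $c_q=2^{q/2}\|\triangle_qV\|$, and let $d_q=\sum_p2^{-|p-q|/2}c_p$ be the usual frequency envelope. Put $\varphi(2^q)^2=2^qd_0/d_q$ and interpolate by powers of $r$. Then $1/4\leqslant r\varphi'/\varphi\leqslant3/4$ for $r>1$. Moreover $\int_1^\infty\varphi^{-2}\lesssim\sum d_q/d_0<\infty$ and $\|V\|_{0,\varphi}^2\lesssim d_0\sum c_q$.

2. Choose $r_0\geqslant1$ and $r_{j+1}\geqslant2^{1/\gamma}r_j$ so that $\mu_i([r_j,\infty))\leqslant8^{-j}$. Set $\theta=1$ on $[0,r_0]$ and $\theta(r_j)=2^j$, and interpolate by powers.

3. Apply point 2 to $\varphi^{-2}\dd r$ with $\gamma=\beta/2$.
\end{proof}

From now on $\varphi$ is admissible, and $\theta$ and $\psi=\varphi/\theta$ are as in point 3. Since $\psi$ increases and $\psi^{-2}$ is integrable, $r/\psi(r)^2\to0$ as $r\to\infty$.

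\subsection{Sums over triads.}

Let $\varrho(k)$ stand for either $|k_3|$ or $|k|$. For a weight $\chi$ we write $\chi_k=\chi(\varrho(k))$ and $\chi V=\chi(\varrho(D))V$. A \emph{triad} is a triple of nonzero frequencies with $k+l+n=0$, and we put
\[
\HH=\max(|k_h|,|l_h|,|n_h|).
\]
We order a triad according to $\varrho$, and use the subscripts $\max$, $\med$, $\min$ for its three members. The last one is called the lowest. Note that $\varrho_{\max}\leqslant2\varrho_{\med}$. Triads with $\HH=0$ never contribute, because $\underline v^3=0$. In all the others, at least two horizontal frequencies are nonzero.

\begin{lemma}\label{lem:symbol}
Let $(k,l,n)$ be a triad and let $z\in\mathbb C^3$ satisfy $k\cdot z=0$. Then
\begin{equation}\label{eq:symbol}
|z\cdot l|\,\frac{\varrho(k)}{\varrho_{\max}}\lesssim\HH|z|,\qquad
|z\cdot l|\,|\chi_n^2-\chi_l^2|\lesssim\HH\chi_{\max}\chi_{\med}|z| .
\end{equation}
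If $\varrho(k)=|k_3|$, we may replace $|z|$ by $|z^h|$. If the lowest frequency has zero horizontal part, the second bound holds with the additional factor $\varrho_{\min}/\varrho_{\max}$.
\end{lemma}

For nonnegative sequences on the horizontal lattice, let $\|f\|$ be the $\ell^2$ norm, let $\|\nabla f\|=\||k_h|f\|$, and let
\[
S(f,g,h)=\sum_{k_h+l_h+n_h=0}\HH f_{k_h}g_{l_h}h_{n_h}.
\]

\begin{lemma}\label{lem:2D}
We have
\begin{equation}\label{eq:Sa}
S(f,g,h)\lesssim\|f\|\|\nabla g\|\|\nabla h\|+\|\nabla f\|\|g\|\|\nabla h\|+\|\nabla f\|\|\nabla g\|\|h\|,
\end{equation}
and, for every $\eta>0$,
\begin{equation}\label{eq:Sb}
S(f,g,g)\leqslant\eta\|\nabla g\|^2+C_\eta\big[f_0^2+(1+\|f\|^2)\|\nabla f\|^2\big]\|g\|^2 .
\end{equation}
\end{lemma}

Both lemmas are proved in Section \ref{sec:energy}. We shall also use Ladyzhenskaya's inequality in the form
\begin{equation}\label{eq:Lady}
\|f*g\|^2\lesssim\|f\|\,\|\jap{k_h}f\|\,\|g\|\,\|\jap{k_h}g\| .
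\end{equation}

To pass from three dimensions to two, we associate with a function $Z$ the sequences $Z^{(p)}(k_h)=\|\hat Z_{(k_h,\cdot)}\|_{\ell^p}$, $p=1,2$. By the Cauchy--Schwarz inequality and dominated convergence,
\begin{equation}\label{eq:delta}
Z^{(1)}\lesssim(\psi Z)^{(2)},\qquad
\sum_{k_3}\min\Big(1,\frac{|k_3|}L\Big)|\hat Z_k|\leqslant\delta(L)(\psi Z)^{(2)}(k_h),
\end{equation}
where $\delta(L)\to0$ as $L\to\infty$. Young's inequality in the vertical frequencies, with the $\ell^1$ norm on the lowest factor, then gives
\begin{equation}\label{eq:reduce}
\sum_{k+l+n=0}\HH\psi_{\max}\psi_{\med}|\hat A_k||\hat B_l||\hat C_n|\lesssim S\big((\psi A)^{(2)},(\psi B)^{(2)},(\psi C)^{(2)}\big).
\end{equation}
The same bounds hold for $\varphi$.

\subsection{Preliminary results for arbitrary $\eps$.}

A smooth datum generates a smooth solution of \eqref{PE}, which can be continued as long as its $H^3$ norm stays bounded. This is the classical energy method \cite[Chapter 3]{MB}; it is not affected by the skew-symmetric term or by $\mathbf D\leqslant0$. The solution satisfies
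\begin{equation}\label{eq:L2}
\|V(t)\|^2+2\nu\int_0^t\|\nh V\|^2\leqslant\|V_0\|^2 .
\end{equation}
The next proposition allows the horizontal average to be large.

\begin{prop}\label{prop:tame}
Let $V$ be a smooth solution on $I=[0,t^*]$ with $\|V\|_{E_I(H^{0,\psi})}\leqslant K$. Let $\chi$ be any weight and let $\cX=H^{0,\chi}$ or $H^\chi$. Then $\|V\|_{E_I(\cX)}\leqslant C(K,\chi)\|V_0\|_\cX$.
\end{prop}

\begin{proof}
Put $X=\|\chi V\|$ and $Y=\|\chi\nh V\|$. Since $\hat v_k\cdot l=-\hat v_k\cdot n$, symmetrizing in $l$ and $n$ gives
\begin{equation}\label{eq:energy}
\frac12\frac{\dd}{\dd t}X^2+\nu Y^2\leqslant\frac12\sum_{k+l+n=0}|\hat v_k\cdot l|\,|\chi_n^2-\chi_l^2|\,|\hat V_l||\hat V_n| .
\end{equation}
We apply Lemma \ref{lem:symbol}. The triads whose lowest frequency has nonzero horizontal part contribute at most $CS(\tilde V^{(1)},g,g)$, where $g=(\chi V)^{(2)}$. By \eqref{eq:Sb} and \eqref{eq:delta}, this is at most
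\[
\tfrac\nu4Y^2+C(1+K^2)\|\nh V\|_{0,\psi}^2X^2 .
\]
In the other triads the lowest frequency is $p=(0,p_3)$. The two remaining horizontal frequencies have modulus $\HH\lesssim\HH^2$, and we gain the factor $|p_3|/\varrho_{\max}$. If $\varrho_{\max}>L$, this factor is at most $\min(1,|p_3|/L)$. Separating $\varrho_{\max}>L$ from $\varrho_{\max}\leqslant L$ and using \eqref{eq:delta}, we bound these triads by
\begin{equation}\label{eq:mean}
C\|\underline V\|_{0,\psi}\big(\delta(L)Y^2+\chi(L)^2\|\nh V\|^2\big).
\end{equation}
Choose $L$ so that $CK\delta(L)\leqslant\nu/4$. Gronwall's lemma and \eqref{eq:L2} conclude the proof.
\end{proof}

\begin{prop}\label{prop:unique}
On a bounded interval $I=[0,t^*]$, each of the systems \eqref{PE} and \eqref{S} has at most one solution in $E_I(B^{0,1/2})$ with a given datum.
\end{prop}

For the anisotropic Navier--Stokes equations in $\R^3$ this is due to Paicu \cite{P1}. We give a proof for our systems in Section \ref{sec:energy}.

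\section{The filtering operator and its resonances.}\label{sec:filter}

For $k\neq0$, the symbol of $\PA$ is skew-Hermitian on the three-dimensional space of divergence-free amplitudes. Its eigenvalues are $0$ and $\pm i\omega(k)$, and its kernel is spanned by
\[
e^0(k)=(-k_2,k_1,0,-Fk_3)/|k|_F ;
\]
see \cite{EM,S}. The frequency $\omega$ lies between $1$ and $1/F$, and
\begin{equation}\label{eq:omega}
\omega(k)^2-1=(F^{-2}-1)|k_h|^2/|k|^2 .
\end{equation}

A \emph{mode} is a pair $\bk=(k,\iota)$ with $\iota\in\{0,\pm1\}$. We put $\sigma(\bk)=\iota\omega(k)$ and $-\bk=(-k,-\iota)$. We denote by $V_\bk$ the component of $\hat V_k$ in the eigenspace of $i\sigma(\bk)$, so that $V_{-\bk}=\overline{V_\bk}$. The mode is \emph{quasi-geostrophic} if $\iota=0$, a \emph{wave} if $\iota\neq0$, and a \emph{mean mode} if $k_h=0$. Accordingly $V=V_\QG+V_\osc$. We have $\hat\Omega_k=i|k|_F\,e^0(k)\cdot\hat V_k$ and
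\[
V_\QG=(\nh^\perp,0,-F\partial_3)\Delta_F^{-1}\Omega,\qquad\Delta_F=\Delta_h+F^2\partial_3^2,\qquad\nh^\perp=(-\partial_2,\partial_1).
\]
A triad of modes is \emph{resonant} if $\sigma(\bk)+\sigma(\bl)+\sigma(\bn)=0$. With this vocabulary,
\begin{equation}\label{eq:Q}
(\cQ(U,W)|Z)=i\sum_{\text{resonant}}(u_\bk\cdot l)(W_\bl\cdot Z_\bn),\qquad(\mathbb DU)_\bk=-d(\bk)U_\bk,
\end{equation}
where $\nu|k_h|^2\leqslant d(\bk)\lesssim|k_h|^2$.

If $V$ solves \eqref{PE}, the filtered solution $U^\eps=\cL(-t/\eps)V$ has components $U^\eps_\bk=e^{it\sigma(\bk)/\eps}V_\bk$. Writing the nonlinearity in divergence form and using $\underline v\cdot\nabla\underline V=0$, we find
\begin{equation}\label{eq:dt}
|\partial_tU^\eps_\bk|\leqslant C(k)(1+\|V\|)\|\tilde V\|,\qquad\text{and}\qquad|\partial_tU^\eps_\bk|\leqslant C(k)\|\tilde V\|^2\quad\text{if }k_h=0 .
\end{equation}

\subsection{The structure of the limit bilinear form.}

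The first lemma is the known decoupling of the slow flow \cite{EM,BMN2}. Its proof, which is Ertel's identity, covers all tori and all $F$.

\begin{lemma}\label{lem:Ertel}
For smooth $V$, the potential vorticity of $\cQ(V,V)$ is $v_\QG\cdot\nabla\Omega$.
\end{lemma}

\begin{proof}
Let $\zeta=\curl v$. The potential vorticity of $v\cdot\nabla V$ is
\[
v\cdot\nabla\Omega-\zeta\cdot\nabla v^3-F\partial_3v\cdot\nabla T .
\]
Along the flow $\cL(\tau)$ we have $\partial_\tau\Omega=0$, $\partial_\tau T=v^3/F$ and $\partial_\tau\zeta=\partial_3v-F^{-1}\nabla T\times e_3$. The expression above therefore equals $v\cdot\nabla\Omega-F\partial_\tau(\zeta\cdot\nabla T)$. Its mean in $\tau$ is $v_\QG\cdot\nabla\Omega$.
\end{proof}

\begin{lemma}\label{lem:count}
In every resonant triad of three waves, at least one frequency satisfies $|k_3|\leqslant C|k_h|$. Moreover, the sum over such triads with prescribed horizontal frequencies satisfies
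\[
\sum|\hat A_k||\hat B_l||\hat C_n|\lesssim A^{(2)}(k_h)\,B^{(2)}(l_h)\,C^{(2)}(n_h).
\]
\end{lemma}

\begin{proof}
If $|k_3|>C|k_h|$ for all three frequencies, with $C$ large, then \eqref{eq:omega} gives $|\omega-1|<1/3$ for each of them. This excludes resonance.

Now fix $k_h$, $l_h$ and $n$. The function
\[
|k|^4|l|^4\prod_{\pm,\pm}\big(\omega(n)\pm\omega(k)\pm\omega(l)\big)
\]
is a polynomial in $k_3$ of degree at most $8$. Suppose that it is zero. By analyticity, one of the four factors vanishes for all large $k_3$. Since $\omega(k)$ and $\omega(l)$ tend to $1$, this forces $\omega(k)+\omega(l)=\omega(n)=2$. Hence $F<1$ and $n_h\neq0$. But then $k_h$ or $l_h$ is nonzero, and \eqref{eq:omega} gives $\omega(k)+\omega(l)>2$, a contradiction.

So at most $8$ values of $k_3$ are resonant. The estimate follows from the Cauchy--Schwarz inequality in $k_3$, and then in $n_3$.
\end{proof}

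For a triad of modes define the energy transfer
\[
\cT_\bk=\big[(v_\bl\cdot n)V_\bn+(v_\bn\cdot l)V_\bl\big]\cdot V_\bk,
\]
and define $\cT_\bl$, $\cT_\bn$ by permutation. These are trilinear forms on the three eigenspaces, and $\cT_\bk+\cT_\bl+\cT_\bn=0$. The next lemma is a Manley--Rowe relation, completed by the value of the coupling.

\begin{lemma}\label{lem:MR}
Let $(\bk,\bl,\bn)$ be resonant, where $\bn$ is a mean mode and $\bk,\bl$ are waves with $k_h=-l_h\neq0$. Then $\cT_\bk/\sigma(\bk)=\cT_\bl/\sigma(\bl)$. If $\sigma(\bk)\sigma(\bl)>0$, then $\omega(k)+\omega(l)=1$, and these forms are nonzero if and only if $|k_3|\neq|l_3|$.
\end{lemma}

\begin{proof}
After a horizontal rotation, $k=(\kappa,0,p)$, $l=(-\kappa,0,q)$ and $n=(0,0,-p-q)$, with $p+q\neq0$. Let $\alpha,\beta,\gamma$ be the values of $\sigma$ on $\bk,\bl,\bn$. Then
\[
\kappa^2(F^{-2}-\alpha^2)=p^2(\alpha^2-1),\qquad\kappa^2(F^{-2}-\beta^2)=q^2(\beta^2-1),
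\]
and we may take
\[
V_\bk=\Big(-p,\frac{ip}\alpha,\kappa,\frac{i\kappa}{F\alpha}\Big),\qquad V_\bl=\Big(-q,\frac{iq}\beta,-\kappa,-\frac{i\kappa}{F\beta}\Big).
\]
If $\gamma=0$, then $V_\bn=(0,0,0,1)$ and $\cT_\bn=-iF^{-1}\kappa^2(p+q)(\alpha^{-1}+\beta^{-1})=0$. Hence $\cT_\bk=-\cT_\bl$, and $\alpha=-\beta$.

If $\gamma=\pm1$, then $V_\bn=(1,-i\gamma,0,0)$. Put $c=V_\bk\cdot V_\bl$, so that $\alpha\beta c=pq(\alpha\beta-1)+\kappa^2(F^{-2}-\alpha\beta)$. We have
\[
\cT_\bk=\kappa\big[(p+q)p(\gamma/\alpha-1)-c\big],\qquad\cT_\bl=-\kappa\big[(p+q)q(\gamma/\beta-1)-c\big].
\]
Since $\alpha+\beta=-\gamma$ and $\gamma^2=1$, we have $\alpha^2-1=\beta(\gamma-\alpha)$ and $\beta^2-1=\alpha(\gamma-\beta)$. Therefore
\[
\gamma\kappa^2(F^{-2}-\alpha\beta)=-\beta\kappa^2(F^{-2}-\alpha^2)-\alpha\kappa^2(F^{-2}-\beta^2)=-p^2\beta^2(\gamma-\alpha)-q^2\alpha^2(\gamma-\beta).
\]
It follows that
\begin{align*}
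\frac{\alpha\beta}\kappa(\beta\cT_\bk-\alpha\cT_\bl)&=(p+q)\big[p\beta^2(\gamma-\alpha)+q\alpha^2(\gamma-\beta)\big]+\gamma\alpha\beta c\\
&=\gamma pq\big[(\alpha+\beta)^2-1\big]=0 .
\end{align*}
Finally, if $\alpha\beta>0$, then $\gamma$ has the opposite sign, $\omega(k)+\omega(l)=1$, and
\[
\cT_\bk+\cT_\bl=-\kappa(p+q)\Big[p+\frac p{\omega(k)}-q-\frac q{\omega(l)}\Big].
\]
The function $p\mapsto p+p/\omega(k_h,p)$ is strictly increasing. So this sum vanishes exactly when $p=q$.
\end{proof}

\subsection{Averaging of the energies.}

In this subsection $\varrho(k)=|k|$. A real function $m$ on the modes with $m(-\bk)=m(\bk)$ acts as a multiplier, by $(mV)_\bk=m(\bk)V_\bk$. We have
\begin{equation}\label{eq:tm}
(v\cdot\nabla V|mV)=\sum t_m(\bk,\bl,\bn),\qquad t_m=\frac i2(v_\bk\cdot l)(V_\bl\cdot V_\bn)\big(m(\bn)-m(\bl)\big).
\end{equation}
The same sum, restricted to resonant triads, equals $(\cQ(V,V)|mV)$. We call $m$ \emph{controlled} if
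\[
|m(\bk)|\leqslant C_m\psi_k^2,\qquad|t_m|\leqslant C_m\HH\psi_{\max}\psi_{\med}|V_\bk||V_\bl||V_\bn| .
\]
By Lemma \ref{lem:symbol}, $m=\psi^2$ is controlled. So is every bounded $m$, because $|l|\lesssim\psi_{\max}\psi_{\med}$ and $\HH\gtrsim1$.

\begin{prop}\label{prop:avg}
Let $m$ be controlled, and let $V$ be a smooth solution on $I=[t_1,t_2]$ with $\|V\|_{E_I(H^\varphi)}\leqslant K$, where $K\geqslant1$. For $M\geqslant1$ and $V^M=P_MV$,
\[
\bigg|\frac12(mV|V)\Big|_{t_1}^{t_2}+\int_I\sum_\bk m(\bk)d(\bk)|V_\bk|^2+\int_I\big(\cQ(V^M,V^M)\big|mV^M\big)\bigg|\leqslant\frac{C\,C_mK^3}{\theta(M)}+\eps\,C(m,M,K).
\]
\end{prop}

\begin{proof}
Since $m$ commutes with $\PA$, we have $\frac12\frac{\dd}{\dd t}(mV|V)=(\mathbf DV|mV)-(v\cdot\nabla V|mV)$. Three kinds of terms have to be discarded.

The first are the triads containing a frequency larger than $M$. For them $\psi_{\max}\psi_{\med}\leqslant\varphi_{\max}\varphi_{\med}/\theta(M)$. By \eqref{eq:reduce} and \eqref{eq:Sa}, their integral is at most $CC_mK^3/\theta(M)$.

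The second are the off-diagonal terms of $(\mathbf DV|mV)$ with $|k|>M$. Their integral is at most $CC_mK^2/\theta(M)^2$.

There remain finitely many off-diagonal terms and nonresonant triads. Each of them has the form $e^{-it\Sigma/\eps}P(U^\eps)$, where $\Sigma\neq0$ and $P$ is a quadratic or cubic monomial. At least two factors of $P$ are not mean modes. By \eqref{eq:dt},
\[
|\partial_tP(U^\eps)|\leqslant C(m,M,K)\|\nh V\|^2,
\]
and the integral of $\|\nh V\|^2$ is at most $K^2$. An integration by parts in time bounds these terms by $\eps C(m,M,K)$, independently of the length of $I$.
\end{proof}

\subsection{Compactness.}

\begin{lemma}\label{lem:compact}
Let $\cX=H^{0,\chi}$ for a weight $\chi$. Let $V^j$ be solutions of \eqref{PE} with parameters $\eps_j$, on an interval $I$ starting at $0$. Assume that they satisfy the conclusion of Proposition \ref{prop:tame} for every weight, uniformly in $j$, and that their data converge in $\cX$. Then
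\begin{equation}\label{eq:tails}
\lim_{M\to\infty}\ \sup_j\|(1-P_M)V^j\|_{E_I(\cX)}=0 .
\end{equation}
Moreover, a subsequence of $\cL(-t/\eps_j)V^j$ converges in $E_{I'}(\cX)$ for every bounded $I'\subset I$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weights}, there is a weight $\vartheta\to\infty$ such that the data are bounded in $H^{0,\vartheta\chi}$ and in $H^\vartheta$. The solutions are then bounded in the two corresponding spaces $E_I$. Separating $|k_3|>M'$ from $|k_3|\leqslant M'$, we bound the norm in \eqref{eq:tails} by
\[
C/\vartheta(M')+C\chi(M')/\vartheta(M).
\]
This proves \eqref{eq:tails}. By \eqref{eq:dt}, each component of the filtered solutions is uniformly Lipschitz in time, and Ascoli's theorem applies.
\end{proof}

\section{Proof of Theorem \ref{thm:local}.}\label{sec:local}

In this section $\varrho(k)=|k_3|$. Let $V$ be a smooth solution on $I=[0,t^*]$, with $t^*\leqslant1$, such that
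\[
\|V_0\|_{0,\varphi}\leqslant R,\qquad\|V\|_{E_I(H^{0,\varphi})}\leqslant K,\qquad K\geqslant1 .
\]
We claim that there is $K_1(R)$, independent of $K$, such that
\begin{equation}\label{eq:claim}
\|V\|_{E_I(H^{0,\psi})}\leqslant K_1(R)\qquad\text{if $t^*$ is small enough in terms of $K$.}
\end{equation}

\emph{Step 1: a two-dimensional approximation.} Choose successively $M\geqslant1$, $\Lambda\geqslant M$, and an upper bound for $t^*$, so that
\[
\kappa=\frac1{\theta(M)}+\frac M\Lambda+\Lambda\sqrt{t^*}\leqslant K^{-4}.
\]
Let $J$ be the projection on $\{|k_3|\leqslant M,\ |k_h|\geqslant\Lambda\}$, and let $\mathbb P_h=\nh^\perp\Delta_h^{-1}\curl_h$. Put $u=J\nh^\perp\Delta_h^{-1}\Omega$. Then
\[
r:=v^h-u=(1-J)v^h+J\Delta_h^{-1}\partial_3\big(F\nh^\perp T-\nh v^3\big).
\]
Hence $\|u(0)\|_{0,\varphi}\lesssim R$, both $u$ and $r$ are $O(K)$ in $E_I(H^{0,\varphi})$, and
\begin{equation}\label{eq:r}
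\|r\|_{L^2(I;H^{0,\psi})}+\|\nh r\|_{L^2(I;H^{0,\psi})}\lesssim\kappa K .
\end{equation}
The equation for $\Omega$ does not contain $\eps$:
\begin{gather*}
\partial_t\Omega-\nu_h\Delta_h\Omega+\curl_h\dive_h(v^h\otimes v^h)=\partial_3\Xi,\\
\Xi=-\curl_h(v^3v^h)+F\dive(vT)+F(\nu_h-\nu_h')\Delta_hT .
\end{gather*}
Consequently
\begin{equation}\label{eq:2DNS}
\partial_tu-\nu_h\Delta_hu+\mathbb P_h\dive_h(u\otimes u)=|D_h|G,
\end{equation}
where
\[
|D_h|G=(1-J)\mathbb P_h\dive_h(u\otimes u)-J\mathbb P_h\dive_h(r\otimes v^h+u\otimes r)+J\nh^\perp\Delta_h^{-1}\partial_3\Xi .
\]

For $\chi=\varphi$ or $\psi$, Young's inequality and \eqref{eq:delta} give $(\chi(AB))^{(2)}\lesssim(\chi A)^{(2)}*(\chi B)^{(2)}$. By \eqref{eq:Lady}, products of components of $u$ and $V$ are therefore $O(K^2)$ in $L^2(I;H^{0,\varphi})$. We now estimate $G$ in $L^2(I;H^{0,\psi})$.
\begin{itemize}
\item In the first term, the frequencies $|k_3|>M$ contribute $O(K^2/\theta(M))$. The frequencies $|k_h|<\Lambda$ contribute $O(\Lambda\sqrt{t^*}K^2)$, because $\ell^2*\ell^2\subset\ell^\infty$.
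\item The second term contributes $O(\kappa^{1/2}K^2)$, by \eqref{eq:Lady} and \eqref{eq:r}.
\item The third term contributes $O(K^2M/\Lambda)$, because $|k|\leqslant2|k_h|$ on the range of $J$.
\end{itemize}
Thus $\|G\|_{L^2(I;H^{0,\psi})}\lesssim1$.

\emph{Step 2: the bound on $u$.} For each $x_3$, \eqref{eq:2DNS} is the two-dimensional Navier--Stokes system. Since $\sum_{k_3}\psi^{-2}<\infty$, we have
\[
\|u(0,\cdot,x_3)\|_{L^2_h}+\|G(\cdot,\cdot,x_3)\|_{L^2(I;L^2_h)}\lesssim R
\]
uniformly in $x_3$. The two-dimensional energy inequality then bounds $u(\cdot,\cdot,x_3)$ by $CR$ in $E_I(L^2_h)$. Let $\delta_yu=u(x_h,x_3+y)-u(x_h,x_3)$. The usual two-dimensional stability estimate gives, for each $x_3$,
\[
\|\delta_yu\|_{E_I(L^2_h)}^2\leqslant Ce^{CR^2}\big(\|\delta_yu(0)\|_{L^2_h}^2+\|\delta_yG\|_{L^2(I;L^2_h)}^2\big).
\]
The growth exponents of $\psi$ stay in a compact subset of $(0,1)$. Splitting the integral below at $y=1/\jap\xi$, we therefore find
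\[
\psi(|\xi|)^2\approx1+\int_0^1|e^{i\xi y}-1|^2\,\psi(1/y)^2\,\frac{\dd y}y .
\]
Integrating the stability estimate in $x_3$, and in $y$ against this measure, yields $\|u\|_{E_I(H^{0,\psi})}\leqslant C(R)$.

\emph{Step 3: the bound on $V$.} We use \eqref{eq:energy} with $\chi=\psi$, and Lemma \ref{lem:symbol} with $|z^h|$ on the right-hand side. Since $v^h=u+r$, the estimates \eqref{eq:reduce} and \eqref{eq:Sb} give
\[
\frac{\dd}{\dd t}X^2+\nu Y^2\lesssim\Big[(1+\|u\|_{0,\psi}^2)\|\nh u\|_{0,\psi}^2+\|r\|_{0,\psi}^2+(1+\|r\|_{0,\psi}^2)\|\nh r\|_{0,\psi}^2\Big]X^2 .
\]
By Step 2 and \eqref{eq:r}, the integral of the bracket is at most $C(R)+C\kappa^2K^4\leqslant C'(R)$. This proves \eqref{eq:claim}.

\emph{Conclusion.} Proposition \ref{prop:tame} turns \eqref{eq:claim} into $\|V\|_{E_I(H^{0,\varphi})}\leqslant C(K_1,\varphi)R$. Take $K$ equal to twice this bound, and let $t_R$ be the corresponding time in \eqref{eq:claim}. By continuity, the bound holds on $[0,t_R]$ as long as the smooth solution exists. Proposition \ref{prop:tame} also bounds the $H^3$ norm, so the solution exists on all of $[0,t_R]$.

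For a general datum, apply Lemma \ref{lem:compact} to the solutions with data $P_jV_0$ and fixed $\eps$. The limit solves \eqref{PE}, is continuous with values in $H^{0,\varphi}$, and inherits the bounds of Proposition \ref{prop:tame}. It is unique by Proposition \ref{prop:unique}. \hfill$\Box$

\section{Global propagation of regularity.}\label{sec:global}

In this section $\varrho(k)=|k|$. The main step concerns data with isotropic regularity.

\begin{prop}\label{prop:key}
Let $R\geqslant1$. There is $K_1(R)$ with the following property. For each $K\geqslant1$ there is $\eps_0>0$ such that, for $\eps\leqslant\eps_0$, every smooth solution on $I=[0,t^*]$ with $\|V_0\|_\varphi\leqslant R$ and $\|V\|_{E_I(H^\varphi)}\leqslant K$ satisfies $\|V\|_{E_I(H^\psi)}\leqslant K_1(R)$.
\end{prop}

We shall use Proposition \ref{prop:avg} for two multipliers that depend only on $R$. Choosing $M$, and then $\eps_0$, in terms of $K$ and $R$, we make its right-hand side smaller than $1/2$ for both.

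\subsection{The quasi-geostrophic part.}

For $N\geqslant1$ define
\[
\lambda(r)=r\quad(r\leqslant N),\qquad\lambda(r)=N\psi(r)/\psi(N)\quad(r\geqslant N),\qquad\mu(r)=\lambda(r)/r .
\]
The function $\lambda$ increases, $\mu$ is nonincreasing, and $|r\mu'|\leqslant\mu$. On the lattice, $\psi\lesssim\lambda\leqslant N\psi/\psi(N)$. Let $m(\bk)=|k|_F^2\mu_k^2$ on quasi-geostrophic modes, and $m=0$ on waves. Then $(mV|V)=\|\mu\Omega\|^2$.

This multiplier is controlled. If $\bl$ and $\bn$ are both quasi-geostrophic, the mean value theorem gives $|m(\bn)-m(\bl)|\lesssim_N\psi_{\max}^2|k|/\varrho_{\max}$. If exactly one of them is, then
\[
|V_\bl\cdot V_\bn|\lesssim\frac{|k|}{\varrho_{\max}}|V_\bl||V_\bn|,
\]
because waves are orthogonal to $e^0$, which is real, odd, smooth and homogeneous of degree zero. In both cases the first bound in \eqref{eq:symbol} concludes.

Put $Z=\|\mu\Omega\|$, $Z_1=\|\mu\nh\Omega\|$ and $b_k=\mu_k|\hat\Omega_k|$. By Lemma \ref{lem:Ertel},
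\[
(\cQ(V,V)|mV)=\frac i2\sum_{k+l+n=0}(\hat v_{\QG,k}\cdot l)\,\hat\Omega_l\hat\Omega_n(\mu_n^2-\mu_l^2),\qquad|\hat v_{\QG,k}\cdot l|\lesssim\frac{|k_h||l_h|}{|k|^2}|\hat\Omega_k| .
\]
We claim that each term is bounded by
\begin{equation}\label{eq:QGsymbol}
\frac{C\,\HH}{\lambda(\max(N,\varrho_{\min}))}\,b_kb_lb_n,
\end{equation}
with $C$ independent of $N$. By symmetry we may assume $|l|\leqslant|n|$. The term then vanishes unless $|n|>N$.
\begin{itemize}
\item If $|k|\leqslant|l|$, then $|\mu_n^2-\mu_l^2|\lesssim\mu_l\mu_n|k|/|n|$. The term is at most $C\HH b_kb_lb_n/(\mu_k|n|)$, and $\mu_k|n|\geqslant\lambda(\max(N,|k|))$.
\item If $|l|<|k|$, then $|k|\approx|n|$ and $|\mu_n^2-\mu_l^2|\leqslant\mu_l^2$. The term is at most $C\HH b_kb_lb_n\,\lambda(|l|)/\lambda(|n|)^2$, and $|n|\geqslant\max(N,|l|)$.
\end{itemize}
This proves \eqref{eq:QGsymbol}. Next,
\[
\sum_{k_3}\lambda(\max(N,|k_3|))^{-2}\lesssim\frac{\psi(N)^2}{N^2}\rho(N)^2,\qquad\rho(N)^2:=\frac N{\psi(N)^2}+\sum_{|k_3|>N}\psi(|k_3|)^{-2},
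\]
and $\rho(N)\to0$ as $N\to\infty$. We use Young's inequality in the vertical frequencies and then \eqref{eq:Sa}. These bounds apply equally to $V^M$, so Proposition \ref{prop:avg} yields
\[
Z(t)^2+2\nu\int_0^tZ_1^2\leqslant Z(0)^2+1+C_0\,\rho(N)\frac{\psi(N)}N\int_0^tZZ_1^2 .
\]
We also have $Z(0)\leqslant Z_*:=C_1RN/\psi(N)$, with $C_1\geqslant1$. Fix $N$ so that $2C_0C_1R\rho(N)\leqslant\nu$. As long as $Z\leqslant2Z_*$, we get $Z^2+\nu\int_0^tZ_1^2\leqslant2Z_*^2$. By continuity this holds on $I$. Hence
\begin{equation}\label{eq:K0}
\|V_\QG\|_{E_I(H^\psi)}\leqslant K_0(R).
\end{equation}

\subsection{The oscillatory part.}

We now take $m=\psi^2$, and put $X=\|V\|_\psi$, $Y=\|\nh V\|_\psi$ and $g=(\psi V)^{(2)}$. Recall that $\|V\|\leqslant R$. We bound the sum of $|t_m|$ over all resonant triads by Lemma \ref{lem:symbol}, distinguishing four families. The constants below depend on $R$, but not on $K$ or $M$.

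(a) \emph{The triad contains a quasi-geostrophic mode which is not a mean mode.} By \eqref{eq:reduce} and \eqref{eq:Sb}, the contribution is at most
\[
\eta Y^2+C_\eta(1+K_0^2)\|\nh V_\QG\|_\psi^2X^2 .
\]

(b) \emph{The triad contains a quasi-geostrophic mean mode.} If this mode is the lowest, we obtain \eqref{eq:mean} with $\chi=\psi$ and with $\underline V_\QG$ in place of $\underline V$. Otherwise we put the $\ell^1$ norm on the lowest mode, whose horizontal frequency has modulus $\HH$. By \eqref{eq:delta} we obtain
\[
CK_0Y\|(\nh V)^{(1)}\|\leqslant CK_0Y\big(\delta(L)Y+\sqrt L\,\|\nh V\|\big).
\]
For $L$ large, both expressions are at most $\eta Y^2+C_\eta\|\nh V\|^2$.

(c) \emph{Three waves, the lowest of which is not a mean mode.} Lemma \ref{lem:count} allows us to put the $\ell^2$ norm on all three factors. By \eqref{eq:Sb}, the contribution is at most
\[
CS(\tilde V^{(2)},g,g)\leqslant\eta Y^2+C_\eta(1+R^2)\|\nh V\|^2X^2 .
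\]

(d) \emph{Three waves, the lowest of which is a mean mode.} The other two horizontal frequencies have modulus $\HH$. By Lemma \ref{lem:count}, the triads with $\HH>L$ contribute at most $CRY^2/L$. If $\HH\leqslant L$, the first statement of that lemma shows that one of the two highest frequencies is $O(L)$. All three frequencies are then $O(L)$, and these triads contribute at most $C(L)R\|\nh V\|^2$.

We take $\eta$ small and $L$ large. Proposition \ref{prop:avg} then gives
\[
X(t)^2+\nu\int_0^tY^2\leqslant R^2+1+C(R)\int_0^t\big(\|\nh V\|^2+\|\nh V_\QG\|_\psi^2\big)(1+X^2).
\]
Gronwall's lemma, \eqref{eq:L2} and \eqref{eq:K0} prove Proposition \ref{prop:key}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:global}.}

Let $V_0$ be smooth, with $\|V_0\|_{0,\varphi}\leqslant R$. Theorem \ref{thm:local} controls the solution on $[0,t_R]$. By \eqref{eq:L2}, there is $t_0\leqslant t_R$ with $\|\nh V(t_0)\|^2\leqslant R^2/(2\nu t_R)$. Since $\varphi(|k|)\lesssim\varphi(|k_3|)+|k_h|$, we get $\|V(t_0)\|_\varphi\leqslant R'$, where $R'$ depends only on $R$.

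We restart from $t_0$. Let $K_1=K_1(R')$ be given by Proposition \ref{prop:key}. Put $K=2C(K_1,\varphi)R'$, with the constant of Proposition \ref{prop:tame}, and let $\eps_0$ correspond to $K$. If $\eps\leqslant\eps_0$ and $\|V\|_{E_{[t_0,t]}(H^\varphi)}\leqslant K$, these two propositions improve the bound to $K/2$. By continuity it holds throughout the lifespan. The $H^3$ norm then stays bounded, by Proposition \ref{prop:tame}. So the solution is global, and
\begin{equation}\label{eq:iso}
\|V\|_{E_{[t_R,\infty)}(H^\varphi)}\leqslant K .
\end{equation}
General data are handled by approximation, as in Section \ref{sec:local}. Point 1 follows from Lemma \ref{lem:weights}. Point 2 follows by taking $\varphi=\jap r^{\min(s,3/4)}$ and applying Proposition \ref{prop:tame} with $\chi=\jap r^s$.

It remains to prove uniformity in $\mathfrak p$. The constants $t_R$, $K_0$, $K_1$, $K$ and $M$ are locally uniform. What is not uniform is the lower bound on the nonzero phases $\Sigma$ in Proposition \ref{prop:avg}. By compactness, it suffices to work near a given $\mathfrak p^*$. We label the frequencies by integer vectors, and we define $P_M$ and the set of resonant triads by their values at $\mathfrak p^*$.

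Once $M$ is fixed, the finitely many remaining phases are bounded away from zero for $\mathfrak p$ near $\mathfrak p^*$. So Proposition \ref{prop:avg} holds uniformly, with $\cQ$ replaced by the sum over this fixed set. Lemma \ref{lem:count} holds for this set, so (a)--(d) are unchanged.

The only other use of exact resonance is Lemma \ref{lem:Ertel}. The purely quasi-geostrophic triads still give $(v_\QG\cdot\nabla\Omega|\mu^2\Omega)$, evaluated on $V^M$. The other triads of the set give a cubic form in finitely many variables. Its coefficients are continuous in $\mathfrak p$, and they vanish at $\mathfrak p^*$ by Lemma \ref{lem:Ertel}. Each of its monomials has at least two factors that are not mean modes. By \eqref{eq:L2}, its time integral therefore tends to zero as $\mathfrak p\to\mathfrak p^*$, uniformly in $V$ and $I$. It can be included in the error term. \hfill$\Box$

\section{Convergence as $\eps\to0$.}\label{sec:conv}

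We now prove Theorem \ref{thm:conv}. If $\cX=H^{0,s}$, we take $\varphi=\jap r^{\min(s,3/4)}$. Since $\cL$ preserves each $|\hat V_k|$, we may compare $U^\eps=\cL(-t/\eps)V^\eps$ with $U$.

\subsection{Bounded time intervals.}

Let $\eps_j\to0$. By Theorem \ref{thm:global} and Lemma \ref{lem:compact}, a subsequence of $U^{\eps_j}$ converges in $E_I(\cX)$ for every bounded $I$. Its limit $U$ belongs to $\mathcal C(\R_+;\cX)\cap E_{\R_+}(\cX)$.

Write the equation for one component of $U^{\eps_j}$ in divergence form. It is continuous with respect to the $L^2$ norm, uniformly in $\eps_j$, so we may truncate the frequencies. The nonresonant terms then disappear by the Riemann--Lebesgue lemma. Thus $U$ solves \eqref{S}. By Proposition \ref{prop:unique} it is unique, and the whole family converges. This proves the existence statement and point 1. If $V_0$ is smooth, so is $U$, by Proposition \ref{prop:tame}.

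\subsection{Uniform convergence when $(\mathcal R)$ fails.}

Let $m_*=1/\omega$ on the waves that are not mean modes, and $m_*=0$ on all other modes. The quantity $(m_*V|V)$ is the wave action. For a wave field $Z$ with $\underline Z=0$,
\begin{equation}\label{eq:cubic}
|(\cQ(Z,Z)|m_*Z)|\lesssim\|Z\|\|\nh Z\|^2 .
\end{equation}
Indeed, $|z\cdot l|\leqslant|z|\min(|l|,|n|)$ when $k\cdot z=0$, and \eqref{eq:omega} gives $|\omega(l)^{-1}-\omega(n)^{-1}|\lesssim\HH/\min(|l|,|n|)$. So \eqref{eq:cubic} follows from \eqref{eq:tm}, Lemma \ref{lem:count} and \eqref{eq:Sa}.

\begin{lemma}\label{lem:stable}
Assume that $(\mathcal R)$ fails, and let $R\geqslant1$ and $\eta>0$. There are $\delta,\eps_1>0$ such that, if $\|V_0\|_{0,\varphi}\leqslant R$, $\eps\leqslant\eps_1$, $t_1\geqslant t_R$ and $\|\tilde V(t_1)\|<\delta$, then $\|\tilde V\|_{E_{[t_1,\infty)}(L^2)}\leqslant\eta$.
\end{lemma}

\begin{proof}
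By approximation we may assume that $V$ is smooth. Thanks to \eqref{eq:iso}, Proposition \ref{prop:avg} applies on subintervals of $I=[t_1,\infty)$ to every bounded multiplier. We write $o(1)$ for quantities that become arbitrarily small when $M$ is large and then $\delta$ and $\eps_1$ are small.

First let $m$ be the indicator function of the quasi-geostrophic modes with $k_h\neq0$. By Lemma \ref{lem:Ertel},
\[
(\cQ(V,V)|mV)=-(v_\QG\cdot\nabla\Omega\,|\,\Delta_F^{-1}\tilde\Omega)=0,
\]
because $v_\QG=(\nh^\perp\Delta_F^{-1}\tilde\Omega,0)$. Hence $\|\tilde V_\QG\|_{E_I(L^2)}=o(1)$. Since $\psi/\varphi\to0$, \eqref{eq:iso} improves this to $\|\tilde V_\QG\|_{E_I(H^\psi)}=o(1)$.

Now let $m=m_*$. By \eqref{eq:reduce} and \eqref{eq:Sa}, the triads containing a mode of $\tilde V_\QG$ contribute $o(1)$ after integration in time.

Consider next a resonant triad made of a mean mode $\bn$ and two waves $\bk,\bl$. Its permutations together contribute a multiple of $\cT_\bk/|\sigma(\bk)|+\cT_\bl/|\sigma(\bl)|$. By Lemma \ref{lem:MR}, this vanishes if $\sigma(\bk)\sigma(\bl)<0$. It also vanishes if $\sigma(\bk)\sigma(\bl)>0$, because the failure of $(\mathcal R)$ then forces $|k_3|=|l_3|$.

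The remaining triads are covered by \eqref{eq:cubic}. With $Z=\tilde V_\osc$, we obtain
\[
\|Z(t)\|^2+\int_{t_1}^t\|\nh Z\|^2\leqslant o(1)+C\int_{t_1}^t\|Z\|\|\nh Z\|^2 .
\]
A continuity argument gives $\|Z\|_{E_I(L^2)}=o(1)$.
\end{proof}

To prove point 2, let $\eps_j\to0$ and fix $\eta>0$. Since $\int_0^\infty\|\tilde U\|^2<\infty$, there is $t_1\geqslant t_R$ with $\|\tilde U(t_1)\|<\delta$. By point 1, Lemma \ref{lem:stable} applies to $V^{\eps_j}$ for $j$ large.

By the second bound in \eqref{eq:dt}, each mean component of $U^{\eps_j}$ with $|k|\leqslant M$ then varies by at most $C(M)\eta^2$ on $[t_1,\infty)$. These bounds, and \eqref{eq:tails}, pass to the limit $U$. Using point 1 on $[0,t_1]$, we find
\[
\limsup_j\|U^{\eps_j}-U\|_{E_{\R_+}(\cX)}\leqslant C(M)(\eta+\eta^2)+2\sup_j\|(1-P_M)V^{\eps_j}\|_{E_{\R_+}(\cX)} .
\]
We let $\eta\to0$, and then $M\to\infty$.

\subsection{Instability when $(\mathcal R)$ holds.}

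Here $F>2$, so $1/F\leqslant\omega\leqslant1$. We consider smooth solutions of \eqref{S} with $U_\QG=0$. This property is preserved in time, by Lemma \ref{lem:Ertel} and an energy estimate on $\Omega$. Let $\mathcal H$ be the space of real $L^2$ wave fields with zero horizontal average, with the equivalent product $(Z|Z')_*=(m_*Z|Z')$.

For a wave field $G$ depending only on $x_3$, define on $\mathcal H$
\[
B_GZ=-\cQ(G,Z)-\cQ(Z,G).
\]
In a resonant triad made of a mean wave and two other waves $\bk,\bl$, we necessarily have $\sigma(\bk)\sigma(\bl)>0$ and $\omega(k)+\omega(l)=1$. Lemma \ref{lem:MR} therefore shows that $B_G$ is symmetric for $(\cdot|\cdot)_*$. Also $\omega(k),\omega(l)\leqslant1-1/F$, so $|k_3|+|l_3|\lesssim|k_h|$ by \eqref{eq:omega}. It follows that $B_G$ has finite rank on each block of horizontal frequencies $\pm k_h$. With Lemma \ref{lem:count} it also follows that
\begin{equation}\label{eq:BG}
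|(B_GZ|Z')_*|\lesssim\|G\|\,\|Z\|\,\|\nh Z'\| .
\end{equation}

By $(\mathcal R)$ and Lemma \ref{lem:MR}, there is a real mean wave $G$, with a single pair of opposite frequencies, such that $B_G\neq0$. It is a stationary solution of \eqref{S}. After multiplying $G$ by a large real number of suitable sign, the self-adjoint operator $A=\mathbb D+B_G$ is not nonpositive.

By \eqref{eq:BG}, $A$ is negative on the blocks with $|k_h|$ large. On each of the other blocks, it coincides with the negative diagonal operator $\mathbb D$ outside finitely many modes. Its positive spectral projection $\Pi$ is therefore nonzero and has finite rank, and its range consists of trigonometric polynomials. Let $\lambda_0>0$ be the smallest positive eigenvalue, and put
\[
\Psi=\|\Pi\tilde U\|_*^2-\|(1-\Pi)\tilde U\|_*^2 .
\]
The equation for $\tilde U$ reads
\[
\partial_t\tilde U=A\tilde U+B_{\underline U-G}\tilde U-\cQ(\tilde U,\tilde U)^{\sim} .
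\]
We take its product with $(2\Pi-1)\tilde U$, and use \eqref{eq:BG}, \eqref{eq:cubic} and the smoothness of the range of $\Pi$. This gives
\[
\tfrac12\Psi'\geqslant(|A|\tilde U|\tilde U)_*-C\|U-G\|\,\|\nh U\|^2 .
\]
On the one hand, $(|A|\tilde U|\tilde U)_*\geqslant\lambda_0\|\Pi\tilde U\|_*^2$. On the other hand, by \eqref{eq:BG},
\[
(|A|\tilde U|\tilde U)_*\geqslant-(A\tilde U|\tilde U)_*\geqslant c\|\nh U\|^2-C\|\tilde U\|^2 .
\]
When $\Psi>0$ we have $\|\tilde U\|_*^2\leqslant2\|\Pi\tilde U\|_*^2$, and hence $\|\nh U\|^2\lesssim(|A|\tilde U|\tilde U)_*$. So there is $\eta_0>0$ such that $\Psi'\geqslant\lambda_0\Psi$ whenever $\Psi>0$ and $\|U-G\|\leqslant\eta_0$.

Let $Z\neq0$ be in the range of $\Pi$, and let $U^j$ solve \eqref{S} with datum $G+Z/j$. Then $\Psi(0)>0$, while $\Psi$ is bounded by the energy. Hence $\|U^j(t_j)-G\|\geqslant\eta_0$ at some time $t_j$. By point 1, we can choose $\eps_j$ decreasing to $0$ so that the filtered solution of \eqref{PE} with the same datum is within $\eta_0/2$ of $U^j$ at time $t_j$. This proves point 3, with $V_0=U=G$. \hfill$\Box$

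\section{The energy estimates.}\label{sec:energy}

\subsection{Proof of Lemma \ref{lem:symbol}.}

The relation $k\cdot z=0$ gives $|k_3||z^3|\leqslant|k_h||z^h|$, and hence $|k||z^3|\leqslant|k_h||z|$. Since
\[
|z\cdot l|\leqslant\HH|z^h|+|z^3|\varrho_{\max},
\]
the first inequality follows. The second follows from the first and from
\[
|\chi_n^2-\chi_l^2|\lesssim\chi_{\max}\chi_{\med}\,\varrho(k)/\varrho_{\max}.
\]
This bound is trivial if $\varrho(k)\geqslant\varrho_{\max}/2$, and it is the mean value theorem otherwise.

Suppose now that the lowest frequency has zero horizontal part. If it is $k$, then $z^3=0$ and $|z\cdot l|\leqslant\HH|z|$, so the last display gives the additional factor. If it is $l$ or $n$, then $\varrho(k)\geqslant\varrho_{\max}/2$, and
\[
|z\cdot l|=|z\cdot n|=|z^3|\varrho_{\min}\lesssim\HH|z|\,\varrho_{\min}/\varrho_{\max}. \tag*{$\Box$}
\]

\subsection{Proof of Lemma \ref{lem:2D}.}

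We drop the subscript $h$. Consider the terms with $|k|\leqslant\min(|l|,|n|)$ and $\HH\neq0$. For them $\HH\leqslant2|l|$ and $\HH\leqslant2|n|$, so
\[
\HH f_kg_lh_n\leqslant4\,\frac{f_k}\HH\,(|l|g_l)(|n|h_n).
\]
For fixed $l\neq0$, the sum of $f_k/\HH$ over $|k|\leqslant|l|$ is at most $C\|f\|$, by the Cauchy--Schwarz inequality in two dimensions. The same holds for fixed $n$. By Schur's test, these terms are bounded by $C\|f\|\|\nabla g\|\|\nabla h\|$. Permuting the three sequences proves \eqref{eq:Sa}.

For \eqref{eq:Sb}, the terms with $k=0$ are bounded by $f_0\|g\|\|\nabla g\|$. The terms in which $l$ or $n$ is smallest have just been bounded by $C\|\nabla f\|\|g\|\|\nabla g\|$. In the remaining ones all three frequencies are nonzero, and \eqref{eq:Lady} bounds them by
\[
C\|f\|^{1/2}\|\nabla f\|^{1/2}\|g\|^{1/2}\|\nabla g\|^{3/2}.
\]
Young's inequality concludes the proof. \hfill$\Box$

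\subsection{Proof of Proposition \ref{prop:unique}.}

Following \cite{I,P1}, we estimate the difference $W=V-V'$ of two solutions in $H^{0,-1/2}$. Put
\[
a_k=\jap{k_3}^{-1/2}|\hat W_k|,\qquad y=\sum a_k^2,\qquad y_1=\sum|k_h|^2a_k^2,\qquad b_l=|\hat V_l|+|\hat V'_l| .
\]
Let $\Theta(t)$ denote various integrable functions built from the $B^{0,1/2}$ norms of the two solutions and of their horizontal gradients. The sums below converge absolutely, by \eqref{eq:Sa}, which justifies the energy identity.

In the term $v'\cdot\nabla W$ we symmetrize, and use $|l_3||\hat v'^{\,3}_l|\leqslant\HH b_l$ to get
\[
|\hat v'_l\cdot k|\,\big|\jap{k_3}^{-1}-\jap{n_3}^{-1}\big|\lesssim\HH\big(\jap{k_3}^{-1}+\jap{n_3}^{-1}\big)b_l .
\]
In the term $w\cdot\nabla V$ we use $|\hat w_k^3|\lesssim|k_h||\hat W_k|/\jap{k_3}$ to get
\[
|\hat w_k\cdot l|\,\jap{n_3}^{-1}=|\hat w_k\cdot n|\,\jap{n_3}^{-1}\lesssim\HH\big(\jap{k_3}^{-1}+\jap{n_3}^{-1}\big)|\hat W_k| .
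\]
These bounds hold mode by mode, and the resonant set is symmetric. For both \eqref{PE} and \eqref{S}, therefore,
\[
\tfrac12y'+\nu y_1\lesssim\sum_{k+l+n=0}\HH\,\jap{k_3}^{-1}|\hat W_k||\hat W_n|\,b_l .
\]

Let $L\geqslant3$. By \eqref{eq:Sa}, the terms with $|k_3|>e^L$ contribute at most $e^{-L}\Theta$. In the others we use
\[
\jap{k_3}^{-1}|\hat W_k||\hat W_n|\leqslant\big(1+\jap{k_3}^{-1/2}|l_3|^{1/2}\big)a_ka_n,\qquad\sum_{|k_3|\leqslant e^L}\jap{k_3}^{-1}\lesssim L .
\]
Define the horizontal sequences $A=\|a\|_{\ell^2_{k_3}}$ and $B=\|b\|_{\ell^1_{l_3}}+\||l_3|^{1/2}b\|_{\ell^2_{l_3}}$. Young's inequality and $\HH\leqslant|k_h|+|n_h|$ bound these terms by
\[
C\sqrt L\,y_1^{1/2}\|A*B\| .
\]

Put $\beta_0=\|B\|$ and $\beta_1=\|\jap{l_h}B\|$. Then $\beta_0\in L^\infty(I)$ and $\beta_1\in L^2(I)$. We split $B$ at $\jap{l_h}=\beta_1/\beta_0$ and at $\jap{l_h}=L\beta_1/\beta_0$. The first two pieces have $\ell^1$ norm at most $C\beta_1\sqrt{\log L}$. The third has $\ell^2$ norm at most $\beta_0/L$, and we apply \eqref{eq:Lady} to it. Thus
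\[
\sqrt L\,\|A*B\|\lesssim\sqrt{L\log L}\;\beta_1y^{1/2}+(\beta_0\beta_1)^{1/2}y^{1/4}(y+y_1)^{1/4}.
\]
After absorbing $y_1$, we obtain, for almost every $t$ and all $L\geqslant3$,
\[
y'\leqslant\Theta(t)\big(yL\log L+e^{-L}\big).
\]
For $y$ small we take $L=\log(1/y)$. Since
\[
\int_0\frac{\dd y}{y\log(1/y)\log\log(1/y)}=\infty
\]
and $y(0)=0$, Osgood's lemma gives $y\equiv0$. \hfill$\Box$

\end{document}
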